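\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\T}{\mathcal T}\newcommand{\cO}{\mathcal O}
\newcommand{\iu}{\mathrm i}\newcommand{\e}{\mathrm e}\newcommand{\di}{\,\mathrm d}
\newcommand{\la}{\lambda}\newcommand{\one}{\mathbf 1}
\newcommand{\sh}{\mathsf h}\newcommand{\sy}{\mathsf y}\newcommand{\sv}{\mathsf v}
\newcommand{\sJ}{\mathsf J}\newcommand{\sR}{\mathsf R}\newcommand{\sfp}{\mathsf p}
\newcommand{\sz}{\mathsf z}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\curl}{curl}
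\DeclareMathOperator{\Lim}{Lim}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Orbital magnetization equals the edge current at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two-dimensional random magnetic Schr\"odinger operators, Cornean, Moscolari and Teufel proved that the bulk magnetization equals the total edge current at positive temperature. We prove this identity for the ground state, at every Fermi energy at which the magnetization exists. There is no hypothesis on the spectrum.

We show that the ground-state pressure always has one-sided derivatives in the magnetic field. They are bounded by half the particle density, and they agree unless the integrated density of states jumps at the Fermi energy. The thermal magnetization converges to their mean as the temperature goes to zero, for every field and every Fermi energy.
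\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $H_b$ be a random Schr\"odinger operator in $L^2(\R^2)$ with a constant magnetic field $b$, and let $H^E_b$ be its Dirichlet restriction to the upper half-plane. Put $B_F(b)=\E\Tr(\chi_\Omega F(H_b))$, where $\Omega=[0,1]^2$. For smooth potentials and Schwartz functions $F$, Cornean, Moscolari and Teufel \cite[Theorem 1.1]{CMT} proved that
\begin{equation}\label{main}
B_F'(b)=-\lim_{L\to\infty}\E\Tr\big(\widetilde\chi_L\,\iu[H^E_b,X_1]\,F'(H^E_b)\big).
\end{equation}
Here $\widetilde\chi_L(x)$ equals $g(x_2/L)$ on $[0,1]\times[0,L]$ and vanishes elsewhere, and $g\in C^1([0,1])$ satisfies $g(0)=1$, $g(1)=0$.

The ground state with Fermi energy $\mu$ corresponds to $F(x)=-(\mu-x)_+$, where $t_\pm=\max(\pm t,0)$. In that case $F'(H^E_b)$ is a sharp spectral projection, and the kernel estimates behind \eqref{main} are not available. The zero-temperature limit is taken in \cite{CMT} when $\mu$ lies in a spectral gap. The third open question of that paper asks what happens in a mobility gap or in the absolutely continuous spectrum.

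We prove that \eqref{main} holds for the ground state whenever its left-hand side exists. We also prove that it does exist unless $\mu$ is an atom of the density of states, and that it is then the limit of its positive-temperature values.

\subsection{The setting}
Let $(\Theta,\mathbb P)$ be a probability space with a measure-preserving action of $\Z^2$. Let $V_\omega:\R^2\to\R$ and $\mathcal A_\omega:\R^2\to\R^2$ be stationary random fields, with $V_\omega$, $\mathcal A_\omega$ and $\nabla\mathcal A_\omega$ bounded uniformly in $\omega$. This includes the model of \cite{CMT}, as well as periodic and quasi-periodic ones. We suppress $\omega$ and set
\[
H=H_b=\tfrac12v^2+V,\qquad v=-\iu\nabla-\mathcal A-bA=\iu[H,X],\qquad A(x)=(-x_2,0).
\]
The bounded random operators that are covariant under the magnetic translations form a von Neumann algebra with the normal semifinite trace $\T(Y)=\E\Tr(\chi_\Omega Y\chi_\Omega)$, see \cite{BGKS}. The ground-state pressure and the integrated density of states are
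\[
p(b,\mu)=\T\big((\mu-H_b)_+\big),\qquad n(b,\mu)=\T\big(\one(H_b\le\mu)\big).
\]

Let $E$ be any open half-plane with $0\in\partial E$. An \emph{edge Hamiltonian} $H^E$ is the Dirichlet realization of $H+W$ on an open set $\mathcal E$. We assume that $W$ is a real, uniformly bounded random potential, and that $\mathcal E=E$ and $W=0$ outside a fixed strip around $\partial E$. The \emph{standard edge} is $\mathcal E=E=\{x_2>0\}$ with $W=0$. Functions of $H^E$ are extended by zero to $L^2(\R^2)$.

A \emph{Fermi projection} of $H$ is a covariant projection $P$ with
\[
P_<:=\one(H<\mu)\le P\le\one(H\le\mu)=:P_\le .
\]
It is unique if $n(b,\cdot)$ is continuous at $\mu$. For the edge we take $P^E=\one(H^E\le\mu)$. If $(u_l)$ is an orthonormal basis of the range of one of these projections, its averaged particle and current densities are $\rho=\E\sum_l|u_l|^2$ and $j=\E\sum_l\re(\overline{u_l}\,vu_l)$. We write $j^E$ for the current density of $P^E$. For the standard edge we put
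\[
I_L(\mu)=\int\widetilde\chi_L\,j^E_1\di x=\re\E\Tr\big(P^E\widetilde\chi_Lv_1P^E\big).
\]

\subsection{General bulk-edge correspondence at zero temperature}

\begin{theorem}\label{thm}
Let $b,\mu\in\R$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item The right and left derivatives $M^\pm=\partial_b^\pm p(b,\mu)$ exist, and
\[
-\tfrac12n(b,\mu)\le M^-\le M^+\le\tfrac12n(b,\mu).
\]
If $n(b,\cdot)$ is continuous at $\mu$, then $M^-=M^+$.
\item For every edge Hamiltonian and every compactly supported Lipschitz field $a:\R^2\to\R^2$, all limit points of $L^{-1}\int a(x/L)\cdot j^E(x)\di x$ as $L\to\infty$ lie between
\[
\int_E\min_\pm\,(M^\pm\curl a)\qquad\text{and}\qquad\int_E\max_\pm\,(M^\pm\curl a).
\]
\item Consider the standard edge, and let $g$ be Lipschitz with $g(0)=1$, $g(1)=0$. If $p(\cdot,\mu)$ is differentiable at $b$, then
\begin{equation}\label{zeroT}
\partial_bp(b,\mu)=\lim_{L\to\infty}I_L(\mu).
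\end{equation}
In any case, if $g$ is monotone, all limit points of $I_L(\mu)$ lie in $[M^-,M^+]$.
\end{enumerate}
\end{theorem}

Other distribution functions are obtained by superposition. Let $F(x)=\int(\mu-x)_+\,F''(\mathrm d\mu)$, where $F''$ is a signed measure with $\int\langle\mu\rangle^2|F''|(\mathrm d\mu)<\infty$. Above the bottom of the spectrum, every Schwartz function has this form. The left derivative satisfies $F'(H^E)=-\int\one(H^E\le\mu)F''(\mathrm d\mu)$, so we read the expectation in \eqref{main} as the current $-\int I_L(\mu)F''(\mathrm d\mu)$. In the setting of \cite{CMT} the two agree, because the imaginary part of the averaged diagonal kernel is the $x_1$-derivative of a periodic function.

\begin{corollary}\label{cor}
If such an $F$ is differentiable at every discontinuity of $n(b,\cdot)$, then $B_F$ is differentiable at $b$ and \eqref{main} holds.
\end{corollary}

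\begin{remark}\label{landau}
For the Landau Hamiltonian with $b>0$ one has $p(b,\mu)=\frac b{2\pi}\sum_{l\ge0}(\mu-b(l+\frac12))_+$. At $\mu=b/2$ this gives $M^+=0$ and $M^-=-\frac b{4\pi}=-\frac12n(b,\mu)$. So the constant $\frac12$ is optimal, and the conditions on the jumps of $n$ in Theorem \ref{thm}(i) and Corollary \ref{cor} cannot be dropped.
\end{remark}

\subsection{Physical implications of Theorem \ref{thm}}
Up to the charge, $\partial_bp$ is the orbital magnetization. Part (ii) says that on a macroscopic scale the ground-state current is a line current along the boundary, whose strength is the magnetization. It depends neither on the direction of the cut nor on its microscopic details. This includes metals, where the boundary perturbs the ground state at long range. In our units the Bohr magneton is $\frac12$, so part (i) bounds the magnetization by one Bohr magneton per particle.

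\subsection{The zero-temperature limit}
For $T>0$ let $M_T(b,\mu)=\partial_b\,T\,\T\big(\ln(1+\e^{-(H_b-\mu)/T})\big)$. By \eqref{main} this is also the total edge current at temperature $T$.

\begin{proposition}\label{limit}
For all $b,\mu\in\R$ we have $\lim_{T\searrow0}M_T(b,\mu)=\frac12(M^++M^-)$.
\end{proposition}

Thus, whenever $\partial_bp(b,\mu)$ exists, the two sides of the positive-temperature identity converge to the two sides of \eqref{zeroT}. This settles the limit of the identity between magnetization and edge current in both regimes asked about in \cite{CMT}.

\subsection{Open questions}
\begin{enumerate}[label=(\roman*)]
\item We do not differentiate \eqref{zeroT} pointwise in $\mu$, and we make no claim about transport coefficients. Our proof also gives no rate of convergence.
\item We use that a ballistic particle moving away from the edge of a half-plane never returns. We do not know whether Theorem \ref{thm}(ii) has an analogue for dilated bounded domains at every Fermi energy.
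\end{enumerate}

\subsection{Two key technical results}\label{key}
For a function $\phi$ on $\R^2$ and $L\ge1$ write $\phi_L(x)=\phi(x/L)$. For a random operator write $\|Y\|_2^2=\E\Tr Y^*Y$. We compare two Hamiltonians $H_0,H_1$ through a cutoff $f\in C_c^\infty(\R^2)$, in three cases:
\begin{itemize}
\item[(R)] $H_0=H_1=H$, $\cO=\R^2$, $\alpha=0$, and $f$ is real.
\item[(E)] $H_0=H_1=H^E$, $\cO=E$, $\alpha=0$, and $f$ is complex.
\item[(B)] $H_0=H$, $H_1=H_{b+\sigma/L^2}$, $\cO=\R^2$, $\alpha=\sigma A$ with $\sigma=\pm1$, and $f\ge0$ is radial and non-increasing with $\int f^2=1$.
\end{itemize}
When $H_i=H$, let $P_i=P$ be any fixed Fermi projection. Otherwise let $P_i=\one(H_i\le\mu)$. We denote the densities of $P_i$ by $\rho_i$ and $j_i$. Set $\xi=(-\iu\nabla-\alpha)f$ and $\xi^0=\frac12(-\iu\nabla-\alpha)\cdot\xi$. Then
\begin{equation}\label{J}
J_L:=L(H_1f_L-f_LH_0)=\xi_L\cdot v+L^{-1}\xi^0_L .
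\end{equation}
Left and right multiplications commute, so the spectral theorem gives measures on pairs of energies $(\la,\la')$ such that, for bounded Borel sets $S,S'$ and $\zeta\in\C^2$,
\[
m_L(S\times S')=L^{-2}\|\one_{S'}(H_1)J_L\one_S(H_0)\|_2^2,\qquad
m_\zeta(S\times S')=\T\big(|\one_{S'}(H)\,\zeta\cdot v\,\one_S(H)|^2\big).
\]
The second is the current-current correlation measure. We call $\la$ \emph{occupied} or \emph{empty} according to whether it belongs to the range of $P_0$ or of $1-P_0$. If $P_0$ splits the eigenspace at $\mu$, this means that $\la=\mu$ is counted as two points. The same convention applies to $\la'$ and $P_1$. Define
\[
k_\mu(\la,\la')=\frac1{(\la'-\la)^2}\begin{cases}(\la'-\mu)_+&\text{if $\la$ is occupied},\\(\la'-\mu)_-&\text{if $\la$ is empty},\end{cases}\qquad k_\mu^t(\la,\la')=k_\mu(\la',\la),
\]
with the value $0$ when $\la=\la'$. These kernels are at most $|\la-\la'|^{-1}$, and they vanish unless $\mu$ lies between $\la$ and $\la'$. Finally let $N_{i,L}=\frac1{2L^2}\int|\xi_L|^2\rho_i$ and
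\[
\Delta_L=\begin{cases}0&\text{in case (R)},\\ L^{-1}\int(\im\bar f\nabla f)_L\cdot j^E&\text{in case (E)},\\ L^2\big(p(b+\sigma/L^2,\mu)-p(b,\mu)\big)&\text{in case (B)}.\end{cases}
\]
The first result is a pair of sum rules with non-negative left-hand sides.

\begin{proposition}\label{sumrule}
Up to errors $O(\langle\mu\rangle^2/L)$, which occur only in case (B),
\begin{equation}\label{sum}
\int k_\mu\di m_L=N_{0,L}+\Delta_L,\qquad\int k_\mu^t\di m_L=N_{1,L}-\Delta_L .
\end{equation}
All terms are $O(\langle\mu\rangle^2)$, uniformly in $L$. Moreover, $K_P(\zeta):=\int k_\mu\di m_\zeta$ is finite for every Fermi projection $P$.
\end{proposition}

Since $K_P$ is a Hermitian form on $\C^2$, the formula
\begin{equation}\label{DM}
K_P(\zeta)=\tfrac12\T(P)|\zeta|^2-\tfrac12\,\bar\zeta\cdot D_P\zeta+2M_P\im(\bar\zeta_1\zeta_2)
\end{equation}
defines a real symmetric matrix $D_P$ and a real number $M_P$. The matrix $D_P$ is the defect in the $f$-sum rule, that is, the Drude weight \cite{Kohn}. The number $M_P$ will turn out to be the magnetization.

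Transitions with $|\la-\la'|$ bounded away from zero contribute $K_P$ to \eqref{sum}. In a metal, the transitions whose frequency vanishes as $L\to\infty$ also contribute at order one. The main difficulty is to show that they contribute equally to the two sum rules. Because the total is known, lower bounds suffice.

\begin{proposition}\label{low}
The matrix $D=D_P$ is non-negative and independent of $P$. In all three cases and for every $\eta>0$,
\[
\liminf_{L\to\infty}\int_{|\la-\la'|<\eta}k_\mu\di m_L\ge\frac12\int_\cO\bar\xi\cdot D\xi ,
\]
and the same holds for $k^t_\mu$.
\end{proposition}

\subsection{The content of the rest of the paper}
Section \ref{s2} proves Proposition \ref{sumrule}. Section \ref{s3} proves Proposition \ref{low} and is the core of the paper. There we rescale lengths by $L$ and energies by $1/L$, and show that every limit of the bulk system is ballistic, at every Fermi energy. Theorem \ref{thm} and Corollary \ref{cor} are proved in Section \ref{s4}, and Proposition \ref{limit} in Section \ref{s5}. Appendix \ref{app} contains the local estimates used throughout.

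\subsection{Connections with the existing literature}
The result of \cite{CMT} has been complemented by decay estimates for the current density \cite{MS}, and extended to Dirac--Landau operators \cite{CMS}. For interacting lattice fermions it holds at positive temperature under a locality assumption on the Gibbs state \cite{LMTW}.

The closest zero-temperature result is due to Schulz-Baldes and Teufel \cite{ST}. For lattice models they express the magnetization through the current-current correlation measure, and they compute its zero-temperature value under dynamical localization. Our $M_P$ is the continuum counterpart of their expression. Mobility gaps are also the setting for the equality of conductances in \cite{EGS,Ta} and for the recent work \cite{BY} on edge spectrum. For metals, numerical evidence that the boundary does not affect the magnetization was given in \cite{MR}. We know of no earlier proof of \eqref{zeroT} for this class of operators without a spectral assumption.

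Several of our tools have precedents. Slowly varying fields were used to derive the magnetization in \cite{SVXN}. Optical sum rules were related to it in \cite{SV} and used to bound it in \cite{SN}, so the inequality in Theorem \ref{thm}(i) has a counterpart in band theory. Changing the field by multiplying with a function at the magnetic length scale is the idea of Lieb's paramagnetic inequality, see \cite{AHS}. Lemma \ref{count} is a dimension count in the spirit of \cite{BK}. Lemma \ref{rigid} was suggested by Coleman's principle that a symmetry of the vacuum is a symmetry of the dynamics \cite{Co}. The splitting into incoming and outgoing states in Lemma \ref{orbit} comes from scattering theory \cite{LP}.

\section{Proof of Proposition \ref{sumrule}}\label{s2}

Let $\varpi(S\times S')=\|\one_{S'}(H_1)f_L\one_S(H_0)\|_2^2$, so that $m_L=(\la'-\la)^2\varpi$. The marginals of $\varpi$ are $S\mapsto\E\Tr(\bar f_L\one_S(H_i)f_L)$ for $i=0,1$. We integrate the identity
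\[
(\la'-\la)^2k_\mu(\la,\la')=(\mu-\la')_+-(\mu-\la)_++\one_{\rm occ}(\la)(\la'-\la)
\]
against $\varpi$. Each term is integrable by \eqref{HS}. The first two give $\int|f_L|^2(\pi_1-\pi_0)$, where $\pi_i$ is the averaged local density of $(\mu-H_i)_+$. The third gives $\E\sum_l\re\langle f_Lu_l,(H_1f_L-f_LH_0)u_l\rangle$, with $(u_l)$ an orthonormal basis of the range of $P_0$.

We have $(v-L^{-1}\alpha_L)f_Lu=f_Lvu+L^{-1}\xi_Lu$ and $\im(\bar f\xi)=-\frac12\nabla|f|^2$. Hence
\begin{align*}
\re\langle f_Lu,(H_1f_L-f_LH_0)u\rangle&=\tfrac12\|f_Lvu+L^{-1}\xi_Lu\|^2-\tfrac12\re\langle v(|f_L|^2u),vu\rangle\\
&=L^{-1}\re\langle(\re\bar f\xi)_Lu,vu\rangle+\tfrac12L^{-2}\|\xi_Lu\|^2 .
\end{align*}
It follows that
\[
\int k_\mu\di m_L=\int|f_L|^2(\pi_1-\pi_0)+L^{-1}\int(\re\bar f\xi)_L\cdot j_0+N_{0,L}.
\]
In cases (R) and (E) this is the first formula in \eqref{sum}. In case (B) the densities are periodic, and $\re\bar f\xi=-\alpha f^2$ has integral zero. So the formula follows from \eqref{poisson} and \eqref{HS}. Exchanging $(H_0,H_1,f,\alpha)$ with $(H_1,H_0,\bar f,-\alpha)$ gives the second formula. Both left-hand sides are non-negative and $N_{i,L}\le C\langle\mu\rangle$, so all terms are $O(\langle\mu\rangle^2)$.

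For continuous $\psi$ and $\la\ne\la'$, a change of variables gives
\begin{equation}\label{average}
\int\psi(\mu)k_\mu(\la,\la')\di\mu=\int_0^1(1-u)\,\psi\big((1-u)\la+u\la'\big)\di u .
\end{equation}
In particular $\int k_\mu\di\mu=\frac12$. The measure $m_L$ does not charge the diagonal. Integrating \eqref{sum} over $\mu\in I$ therefore gives
\begin{equation}\label{box}
m_L(I\times I)\le C|I|
\end{equation}
for all intervals $I$ in a fixed bounded set.

\begin{lemma}\label{vague}
Let $G\in C_0(\R^2)$, with $\min(\la,\la')$ bounded above on $\supp G$. Then
\[
\lim_{L\to\infty}\int G\di m_L=\int_\cO\mathrm dy\int G\di m_{\xi(y)} .
\]
In cases (R) and (B) the same holds with both sides restricted to occupied $\la$, or to empty $\la$.
\end{lemma}

\begin{proof}
By \eqref{HS}, $m_L\{\min(\la,\la')\le c\}$ is bounded in $L$. So it suffices to treat $G=\chi(\la)^2\chi'(\la')^2$ with real $\chi,\chi'\in C_c(\R)$. Then $\int G\di m_L=L^{-2}\|\chi'(H_1)J_L\chi(H_0)\|_2^2$. By \eqref{layer} we may drop $\xi^0$ and approximate $\xi$ in $L^2(\cO)$ by elements of $C_c^\infty(\cO)$. Lemma \ref{local} and \eqref{cov} then give the limit. For occupied $\la$, multiply on the right by the covariant operator $P$ before using \eqref{cov}. The empty case follows by subtraction.
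\end{proof}

Apply the lemma in case (R) with a radial $f\neq0$. The limit measure is then a positive multiple of the symmetric measure $m=m_{(1,0)}+m_{(0,1)}$, and $m_\zeta\le|\zeta|^2m$. So \eqref{sum} and monotone convergence give $K_P(\zeta)<\infty$. This proves the proposition. \qed

\medskip
From now on we shift $V$ so that $\mu=0$, and we write $k=k_0$. The bound \eqref{box} and the finiteness of $K_{P_<}$ and $K_{P_\le}$ give, for $I$ in a bounded set,
\begin{equation}\label{eps}
m(I\times I)\le C|I|,\qquad\varepsilon(\eta):=\int_{\la\la'\le0,\ 0<|\la-\la'|\le\eta}\frac{\mathrm dm}{|\la-\la'|}\le C,\qquad\lim_{\eta\to0}\varepsilon(\eta)=0 .
\end{equation}
We also fix the continuous cutoff $\vartheta_\eta=\min\{1,(|\la-\la'|/\eta-1)_+\}$.

\section{Proof of Proposition \ref{low}}\label{s3}

\subsection{Step 1: The Drude weight lives at frequencies of order $1/L$}
This step concerns case (R) only.

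\begin{lemma}\label{count}
Let $I\subset[-1,1]$ be an interval of length $\delta/L$, and let $\Pi=\one_I(H)$. For every $\omega$ and $s>0$, the operator $\Pi J_L\Pi$ has at most $CL\delta s^{-5/3}$ singular values larger than $s$. Consequently, for $0<\delta\le1$,
\begin{equation}\label{verylow}
\int_{|\la-\la'|\le\delta/L}k\di m_L\le C\delta^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
For a real bounded Lipschitz function $\varphi$ and a unit vector $u=\Pi u$, put
\[
\mathfrak j_\varphi[u]=L\re\langle u,\nabla\varphi\cdot vu\rangle=-2L\im\langle Hu,\varphi u\rangle .
\]
Subtracting the midpoint of $I$ from $H$ gives $|\mathfrak j_\varphi[u]|\le\delta\|\varphi\|_\infty$. Since $\mathfrak j_{f_L}[u]=\langle u,\iu J_Lu\rangle$, we get $\|\Pi J_L\Pi\|\le C\min(1,\delta)$. So we may assume $s\le C\min(1,\delta)$. It suffices to bound the dimension $d$ of a finite-dimensional subspace $\mathcal W$ of the range of $\Pi$ on whose unit sphere $|\mathfrak j_{f_L}|>s$.

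We first replace $f_L$ by a step function. Let $\ell=\lceil c_0sL/\delta\rceil\le CL$, where $c_0=(4\|\nabla f\|_\infty)^{-1}$. For $l\in\{0,\dots,\ell-1\}$ let $\psi_l$ be the continuous function with $\psi_l(l)=l$ which has slope $\ell$ on $l+\ell\Z+[0,1]$ and slope $0$ elsewhere. Then $|\psi_l(t)-t|\le\ell-1$. Hence $\varphi_l(x)=f_L(\psi_l(x_1),\psi_l(x_2))$ satisfies $\delta\|\varphi_l-f_L\|_\infty\le s/2$, and
\begin{equation}\label{big}
|\mathfrak j_{\varphi_l}[u]|>s/2\qquad\text{for all unit vectors }u\in\mathcal W .
\end{equation}
The gradient of $\varphi_l$ is bounded by $C\ell/L$. It is supported in a family $\Gamma_l$ of at most $CL^2/\ell$ unit cells, which lie in the rows and columns congruent to $l$ modulo $\ell$. Each cell belongs to at most two of these families.

For a cell $c$, let $u_c$ be the magnetic translate of $u$ that moves $c$ to $\Omega$. Interior elliptic regularity gives $\sum_c\|u_c\|^2_{H^2(\Omega)}\le C(\|Hu\|^2+\|u\|^2)\le C\|u\|^2$. So for some $l$ the form $\mathfrak q[u]=\sum_{c\in\Gamma_l}\|u_c\|_{H^2(\Omega)}^2$ has trace at most $Cd/\ell$ on $\mathcal W$. Therefore $\mathfrak q\le2C/\ell$ on a subspace $\mathcal W'$ of dimension at least $d/2$.

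Divide $\Omega$ into $N^2$ equal squares. For all $c\in\Gamma_l$, require $u_c$ and $\nabla u_c$ to have mean zero on each square. If $d/2>3N^2|\Gamma_l|$, some unit vector $u\in\mathcal W'$ meets these conditions. Poincar\'e's inequality bounds $\|\nabla u_c\|_{L^2(\Omega)}$ by $CN^{-1}\|u_c\|_{H^2(\Omega)}$, and $\|u_c\|_{L^2(\Omega)}$ by $CN^{-2}\|u_c\|_{H^2(\Omega)}$. Thus
\[
|\mathfrak j_{\varphi_l}[u]|\le C\ell\sum_{c\in\Gamma_l}\int_c|u||vu|\le C\ell N^{-3}\mathfrak q[u]\le C_1N^{-3}.
\]
For $N=\lceil(2C_1/s)^{1/3}\rceil\le Cs^{-1/3}$ this contradicts \eqref{big}. Hence $d\le6N^2|\Gamma_l|\le CL\delta s^{-5/3}$.

Integrating against $2s\di s$ over $s\le C\delta$ gives $m_L(I\times I)\le CL^{-1}\delta^{4/3}$. The part of \eqref{verylow} with $\delta'/2<L|\la-\la'|\le\delta'$ is therefore at most $C\delta'^{1/3}$. Now sum over $\delta'=\delta,\delta/2,\dots$
\end{proof}

\begin{lemma}\label{mid}
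For $r\ge1$ and $\eta\le1$ we have $\int_{r/L\le|\la-\la'|\le\eta}k\di m_L\le C\varepsilon(5\eta)+Cr^{-2}$.
\end{lemma}

\begin{proof}
For $0<\beta\le1$ put $S=[-2\beta,0]$, $S'=[\beta,2\beta]$ and $S''=[\beta/2,5\beta/2]$. We claim that
\begin{equation}\label{dyadic}
m_L(S\times S')\le C\,m(S\times S'')+CL^{-2}\beta^{-1},
\end{equation}
and likewise with all energies reflected. Since $m_L$ is symmetric, the lemma follows on dividing by $\beta$ and summing over dyadic $\beta\in[r/(4L),\eta]$.

The term $\xi^0$ in \eqref{J} contributes $O(L^{-2})$. Let $\phi=\xi_j$ and $B=\R\setminus S''$, and write $\one_S$ for $\one_S(H)$. Insert $\one_{S''}+\one_B$ between $\phi_L$ and $v_j$ in $\one_{S'}\phi_Lv_j\one_S$. By \eqref{cov}, the first piece gives the first term of \eqref{dyadic}. For the second we use
\[
\one_{S'}\phi_L\one_B=\frac1{2\pi\iu}\oint_{|z-3\beta/2|=3\beta/4}(z-H)^{-1}\one_{S'}[H,\phi_L]\,\psi_L\,\one_B(z-H)^{-1}\di z ,
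\]
where $\psi\in C_c^\infty$ equals $1$ near $\supp\phi$. We have $\|(z-H)^{-1}\one_{S'}[H,\phi_L]\|\le C/(\beta L)$. By \eqref{cov}, \eqref{eps} and the finiteness of $m([-2,2]\times\R)$,
\[
\|\psi_L\one_B(z-H)^{-1}v_j\one_S\|_2^2\le CL^2\int_{S\times\R}\frac{\mathrm dm}{\la'^2+\beta^2}\le CL^2\beta^{-1}.
\]
So $\|\one_{S'}\phi_L\one_Bv_j\one_S\|_2^2\le C/\beta$, which proves \eqref{dyadic}.
\end{proof}

\subsection{Step 2: The scaling limit}
We return to all three cases. Fix a sequence $L\to\infty$, and let $\Lim$ denote the limit along a free ultrafilter. The sequence is arbitrary, so it suffices to prove the proposition with $\Lim$ in place of $\liminf$.

Let $\mathcal B$ be the $C^*$-algebra of uniformly bounded sequences $Y=(Y_L)$ of random operators on $L^2(\R^2)$. Let $\mathcal F$ be the two-sided $*$-ideal on which $\Lim L^{-1}\E\operatorname{rank}Y_L<\infty$. Modulo null vectors, $\mathcal F$ is a Hilbert algebra with inner product $\Lim L^{-1}\E\Tr(Y_L^*Y_L')$. The left multiplications of a Hilbert algebra generate a von Neumann algebra $\mathcal M$, which is the commutant of the right multiplications. It carries a faithful normal semifinite trace $\tau$ that reproduces the inner product \cite[Part I, Chapters 5--6]{Di}. Left multiplication thus defines a $*$-homomorphism $\pi:\mathcal B\to\mathcal M$. With $\|Y\|_\tau^2=\tau(Y^*Y)$, we have
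\begin{equation}\label{fatou}
\|\pi(Y)\|_\tau^2\le\Lim L^{-1}\|Y_L\|_2^2 ,
\end{equation}
and equality holds if $Y_L$ has at most $CLs^{-5/3}$ singular values above each $s>0$. Indeed, if the right-hand side is finite, then $Y\one(|Y|>s)$ lies in $\mathcal F$ and is within $s$ of $Y$ in norm. Lower semicontinuity of $\tau$ gives \eqref{fatou}. Under the extra assumption, the discarded singular values contribute only $O(s^{1/3})$.

The representation $\chi\mapsto\pi(\chi(LH))$ of $C_0(\R)$ is the functional calculus of a self-adjoint operator $\sh$ on the range of a projection $\sfp_h\in\mathcal M$. In the same way $LH_i$ gives $\sh_i$ with projection $\sfp_i$, and $X/L$ gives a commuting pair $\sy$ with projection $\sfp_y$. Functions of these operators are extended by zero. For $\phi\in C_b^\infty(\R^2)$ put
\[
\hat\phi=\pi(\phi_L),\qquad\hat v=\pi\big(v\one(H\le1)\big),\qquad\sR=(\sh-\iu)^{-1},\qquad\sR_i=(\sh_i-\iu)^{-1}.
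\]
Since $\|v\one(H>1)(LH-\iu)^{-1}\|=O(1/L)$, we have $\pi(v(LH-\iu)^{-1})=\hat v\sR$. The commutator formula \eqref{J} and $[v,\phi_L]=O(1/L)$ give
\[
\hat\phi\sR-\sR\hat\phi=-\iu\sR\,\widehat{\nabla\phi}\cdot\hat v\sR,\qquad\sR^*\hat\phi\hat v\sR=\sR^*\hat v^*\hat\phi\sR .
\]
By the first identity, $\hat\phi$ and its adjoint preserve the range of $\sR$, so $\hat\phi$ commutes with $\sfp_h$. Applying it to $\phi(\cdot/N)$ with $\phi\in C_c^\infty$, $\phi(0)=1$ and $N\to\infty$ shows that $\sR$ commutes with $\sfp_y$. By the second identity, the components of $\sfp_h\hat v\sfp_h$ are self-adjoint and commute with every $\hat\phi$.

From now on we restrict $\sh$ and $\sy$ to the range of $\sfp=\sfp_h\sfp_y$, and we put $\sv=\sfp\hat v\sfp$. Then $\sv$ is bounded and commutes with $\sy$. Also $\phi(\sy)$ preserves the domain $D(\sh)$, and $[\sh,\phi(\sy)]=-\iu\nabla\phi(\sy)\cdot\sv$. In particular,
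\begin{equation}\label{boost}
\e^{-\iu q\cdot\sy}\,\sh\,\e^{\iu q\cdot\sy}=\sh+q\cdot\sv,\qquad q\in\R^2 .
\end{equation}

Let $\alpha_0=0$ and $\alpha_1=\alpha$. For $\phi\in C_c^\infty(\cO)$ the same computation gives
\[
\hat\phi\sR-\sR_i\hat\phi=\sR_i\,\pi\big((-\iu\nabla\phi-\alpha_i\phi)_L\big)\cdot\hat v\sR .
\]
Hence $\hat\phi\sfp=\sfp_i\hat\phi\sfp=\sfp_i\hat\phi$. Moreover, every $u\in D(\sh)$ whose $\sy$-support is a compact subset of $\cO$ belongs to $D(\sh_i)$, and
\begin{equation}\label{agree}
\sh_iu=(\sh-\alpha_i(\sy)\cdot\sv)u .
\end{equation}
Put $\sJ=\sfp_1\pi(J_L\one(H_0\le1))\sfp_0$. Then $\sR_1\sJ\sR_0=\hat f\sR_0-\sR_1\hat f$, so $\sJ=\sh_1\hat f-\hat f\sh_0$ as a form on $D(\sh_1)\times D(\sh_0)$. Using \eqref{agree} in either argument of this form, we obtain
\begin{equation}\label{symbol}
\sJ\one_\cO(\sy)=\one_\cO(\sy)\sJ=c_\sJ(\sy,\sv),\qquad c_\sJ(y,w):=\one_\cO(y)\,\xi(y)\cdot w .
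\end{equation}
In case (R) we simply have $\sJ=\xi(\sy)\cdot\sv$.

For $Y\in\mathcal M$ define the measure $\nu_Y(S\times S')=\|\one_{S'}(\sh_1)Y\one_S(\sh_0)\|_\tau^2$, provided this is finite for bounded $S,S'$. Let $\nu_{Y,Y'}$ be its polarization, antilinear in $Y$. By \eqref{box}, the rescaled measures $\widetilde m_L(\cdot)=L\,m_L(\cdot/L)$ have a vague limit $\widetilde m$ along the ultrafilter. Applying \eqref{fatou} to $\chi'(LH_1)J_L\chi(LH_0)$ and using Lemma \ref{count}, we get
\begin{equation}\label{compare}
\nu_\sJ\le\widetilde m,\qquad\text{with equality in case (R).}
\end{equation}
Let $k_t^\circ$ be the restriction of $k_t$ to the open set $(\la-t)(\la'-t)<0$. It is lower semicontinuous, and $\int k_t^\circ\di\widetilde m_L=\int k^\circ_{t/L}\di m_L$. So \eqref{sum} and \eqref{box} give, for all $t$ and all intervals $I$,
\begin{equation}\label{Jbounds}
\int\big(k_t^\circ(\la,\la')+k_t^\circ(\la',\la)\big)\di\nu_\sJ\le C,\qquad\nu_\sJ(I\times I)\le C|I| .
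\end{equation}

\subsection{Step 3: The limiting bulk dynamics is ballistic}

\begin{lemma}\label{rigid}
The operators $\sh,\sv_1,\sv_2$ commute, and for bounded Borel functions $c$,
\begin{equation}\label{flow}
\e^{\iu t\sh}c(\sy,\sv)\e^{-\iu t\sh}=c(\sy+t\sv,\sv).
\end{equation}
There is a measure $\gamma$ on $\R^2\times(\R^2\setminus\{0\})$, with $\int_{|y|\le r}|w|^2\di\gamma<\infty$ for all $r$, such that
\begin{equation}\label{trace}
\|\chi(\sh)c(\sy,\sv)\|_\tau^2=\int|\chi(\la)|^2\di\la\int|c(y,w)|^2\di\gamma
\end{equation}
for all bounded Borel $\chi$ and $c$ with $c(\cdot,0)=0$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R^2)$, and let $\chi$ be continuous with support in $[-r,r]$. By \eqref{cov} and \eqref{eps},
\[
L^{-1}\big\|\phi_L[P_<,\chi(LH)v_j\chi(LH)]\big\|_2^2\le Cr\,\varepsilon(2r/L)\longrightarrow0 .
\]
So $\pi$ annihilates this sequence. Letting $\phi$ and $\chi$ increase to $1$, we find that $\mathsf P=\sfp\,\pi(P_<)\,\sfp$ commutes with $\sv_j$. It also commutes with $\sh$. It equals $1$ where $\sh<0$, and $0$ where $\sh>0$.

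Let $\mathcal N$ be the von Neumann algebra generated by $\sh,\sv_1,\sv_2$ on the range of $\sfp$. Since $\mathsf P$ commutes with $\mathcal N$, we have $\one(\sh>0)\,\mathcal N\,\one(\sh<0)=0$. Hence the central support $\sz_0$ of $\one(\sh<0)$ in $\mathcal N$ satisfies $\sh\sz_0\le0\le\sh(1-\sz_0)$. Fix $j$. By \eqref{boost}, conjugation with $\e^{\iu t\sy_j}$ preserves $\mathcal N$. So for every $t\in\R$ there is a central projection $\sz_t$ with
\[
(\sh+t\sv_j)\sz_t\le0\le(\sh+t\sv_j)(1-\sz_t).
\]
Let $\epsilon>0$ and $t\in\epsilon\Z$. On the range of $|\sz_t-\sz_{t+\epsilon}|$, the operators $\sh+t\sv_j$ and $\sh+(t+\epsilon)\sv_j$ have opposite signs. On that range we therefore have $\|\sh+t\sv_j\|\le\epsilon\|\sv_j\|$, and so $\|[\sR,\sv_j]\|\le\|[\sh+t\sv_j,\sv_j]\|\le2\epsilon\|\sv_j\|^2$.

On the complement of all these ranges, $\sz_t=\sz_0$ for every $t\in\epsilon\Z$. On each of its two parts $\sz_0=0$ and $\sz_0=1$, the operator $\sh+t\sv_j$ keeps one sign as $t\to\pm\infty$. This forces $\sv_j=0$ there. All the projections involved are central, so $\|[\sR,\sv_j]\|\le2\epsilon\|\sv_j\|^2$ on the whole space. Thus $\sh$ commutes with $\sv_j$. By \eqref{boost}, $\sh+\sv_2$ then commutes with $\sv_1$, so $[\sv_1,\sv_2]=0$. Now \eqref{boost} gives \eqref{flow} for exponentials, and hence for all $c$.

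Define $\gamma(K)=\|\one_{[0,1]}(\sh)\one_K(\sy,\sv)\|_\tau^2$. By \eqref{fatou}, \eqref{cov} and \eqref{eps}, the operator $\phi(\sy)\sv_j\chi(\sh)^2=\phi(\sy)\chi(\sh)\sv_j\chi(\sh)$ has finite $\tau$-norm. This gives the integrability of $|w|^2$. It also shows that $S\mapsto\|\one_S(\sh)\one_K(\sy,\sv)\|_\tau^2$ is a locally finite measure when $K$ is relatively compact in $\{w\ne0\}$. On the range of $\one(\sv\ne0)$, the unitary $\exp(\iu s\,\sy\cdot\sv/|\sv|^2)$ commutes with $\one_K(\sy,\sv)$, and by \eqref{flow} it conjugates $\sh$ to $\sh+s$. So this measure is translation invariant, and it equals $\gamma(K)|S|$. This proves \eqref{trace}.
\end{proof}

The measure $\gamma$ depends only on the bulk operator and the ultrafilter limit. It does not depend on $P$, on $f$, or on the case considered.

\subsection{Step 4: There are no closed orbits in a half-plane}

\begin{lemma}\label{orbit}
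We have $\int k_0^\circ\di\nu_\sJ\ge\frac12\int|c_\sJ|^2\di\gamma$, and the same for the transposed kernel. In case (R) equality holds and $\nu_\sJ$ is absolutely continuous.
\end{lemma}

\begin{proof}
\emph{Propagation.} Let $\theta_t(y,w)=\int_0^t\alpha(y-sw)\cdot w\di s$. By \eqref{flow},
\[
U_0(t)=\e^{-\iu t\sh}\qquad\text{and}\qquad U_1(t)=\e^{\iu\theta_t(\sy,\sv)}\e^{-\iu t\sh}
\]
are unitary groups on the range of $\sfp$. Suppose that $K$ is compact and that $y+sw\in\cO$ for all $(y,w)\in K$ and all $s$ between $0$ and $t$. Then
\begin{equation}\label{prop}
\e^{-\iu t\sh_i}\one_K(\sy,\sv)=U_i(t)\one_K(\sy,\sv).
\end{equation}
To see this, average a vector supported in $K$ over $\e^{-\iu s\sh}$ with $s$ small. This approximates it by vectors $u\in D(\sh)$ supported in a slightly larger compact set with the same property. By \eqref{flow} and \eqref{agree}, $U_i(s)u$ solves $\iu\dot u=\sh_iu$ between $0$ and $t$. Uniqueness gives \eqref{prop}.

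\emph{Test operators.} Fix $s>0$ and $\phi\in C_c^\infty(\cO)$ with $0\le\phi\le1$. Let $Z=c_Z(\sy,\sv)$, where $c_Z=\phi(y)\one(|w|\ge s)\,c_\sJ$. Let $\mathbf n$ be the inner normal of $E$, or any unit vector if $\cO=\R^2$. Split $Z=Z_++Z_-$ according to $w\cdot\mathbf n\ge0$ or $w\cdot\mathbf n<0$. Take a compact neighbourhood $\Lambda\subset\cO$ of $\supp\phi$ and put
\[
\Pi_\pm=\one\big(\sy\in\Lambda,\ |\sv|\ge s,\ \pm\sv\cdot\mathbf n\ge0\big).
\]
The corresponding trajectories stay in $\cO$ for all $\pm t\ge0$. Let $Y\in\{\sJ,Z\}$. By \eqref{prop} and \eqref{symbol},
\begin{equation}\label{causal}
\Pi_\pm\e^{-\iu t'\sh_1}Y\e^{-\iu t\sh_0}\Pi_\pm=\Pi_\pm U_1(t')\,c_Y(\sy,\sv)\,U_0(t)\Pi_\pm\qquad\text{if }tt'\ge0 .
\end{equation}
For one sign of the times, we propagate starting from the right-hand factor $\Pi_\pm$. For the other sign we do the same with the adjoint.

In the same way $\Pi_\pm\e^{-\iu t\sh_i}\Pi_\pm=\Pi_\pm U_i(t)\Pi_\pm$ for all $t$, and this vanishes for $|t|>\operatorname{diam}(\Lambda)/s$. Hence the spectral measures of unit vectors in the range of $\Pi_\pm$ have uniformly bounded densities. Together with \eqref{trace} this gives
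\[
\|\one_I(\sh_1)\Pi_\pm\|^2\le C|I|,\qquad\|\Pi_\pm\one_I(\sh_0)\|_\tau^2=\|\Pi_\pm\one_I(\sh)\|_\tau^2\le C|I| .
\]
For small $t$, \eqref{prop} shows that $\e^{\iu t\sh_1}Z_\pm\e^{-\iu t\sh_0}-Z_\pm$ is an operator of norm $O(|t|)$ times $\Pi_\pm$. Using $Z_\pm=\Pi_\pm Z_\pm\Pi_\pm$ and Fatou's lemma as $t\to0$, we conclude that
\begin{equation}\label{Zbounds}
\nu_{Z_\pm}(I\times I')\le C|I||I'|,\qquad\int_{I\times\R}\big(1+(\la'-\la)^2\big)\di\nu_{Z_\pm}\le C|I| .
\end{equation}
The same bounds follow for $\nu_Z$.

\emph{Continuity.} Put $\Phi(t)=\int k_t^\circ\di\nu_{Z_\pm,Y}$. By \eqref{Zbounds}, the measures $\nu_{Z_\pm}$ and $\nu_Z$ also satisfy \eqref{Jbounds}. Moreover, the region $|\la-\la'|\notin[\epsilon,1/\epsilon]$ contributes at most $C\epsilon$ to $\int k_t^\circ\di\nu_{Z_\pm}$. By the Cauchy--Schwarz inequality, $\int k_t^\circ\di|\nu_{Z_\pm,Y}|$ is bounded, and that region contributes $O(\epsilon^{1/2})$ to it, uniformly in $t$. On the remaining region dominated convergence applies, because $\nu_{Z_\pm,Y}$ is absolutely continuous. So $\Phi$ is bounded and continuous.

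\emph{The value of $\Phi$.} Take a real Schwartz function $\chi$ with $\chi(0)=1$ and compactly supported Fourier transform, and let $\chi_r=\chi(\cdot/r)$. For large $r$, \eqref{prop} gives
\[
\chi_r(\sh_0)^2Z_\pm^*=\big(\Pi_\pm\chi_r(\sh)\big)\big(\chi_r(\sh)Z_\pm^*\big).
\]
This operator is $\tau$-integrable by \eqref{trace}, and it is unchanged by multiplication with $\Pi_\pm$ on either side. The measure $\chi_r(\la)^2\nu_{Z_\pm,Y}$ is finite. This follows from \eqref{Jbounds}, \eqref{Zbounds} and the Cauchy--Schwarz inequality with weight $1+\la^2+\la'^2$. For $tt'\ge0$, \eqref{causal}, \eqref{flow} and \eqref{trace} give its Fourier transform:
\begin{align*}
\int\e^{-\iu t\la-\iu t'\la'}\chi_r(\la)^2\di\nu_{Z_\pm,Y}
&=\tau\big(\chi_r(\sh_0)^2Z_\pm^*\e^{-\iu t'\sh_1}Y\e^{-\iu t\sh_0}\big)\\
&=\Gamma(t')\int\chi_r(\la)^2\e^{-\iu(t+t')\la}\di\la ,
\end{align*}
where
\[
\Gamma(t')=\int\overline{c_{Z_\pm}(y,w)}\,\e^{\iu\theta_{t'}(y,w)}\,c_Y(y-t'w,w)\di\gamma .
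\]
The function $\Gamma$ is continuous at $0$. Let $\psi(x)=\int\check\psi(t)\e^{-\iu tx}\di t$ be a Schwartz function. Formula \eqref{average} involves only the times $(1-u)t$ and $ut$, which have the same sign. Therefore
\[
\int\psi\Phi=\lim_{r\to\infty}\int_0^1\mathrm du\,(1-u)\int\mathrm dt\,\check\psi(t)\Gamma(ut)\int\mathrm d\la\,\chi_r(\la)^2\e^{-\iu t\la}=\tfrac12\Gamma(0)\int\psi .
\]
Since $\Phi$ is continuous, $\Phi(0)=\frac12\Gamma(0)$. Summing over the two signs gives
\begin{equation}\label{value}
\int k_0^\circ\di\nu_{Z,Y}=\tfrac12\int\overline{c_Z}\,c_Y\di\gamma,\qquad Y\in\{\sJ,Z\}.
\end{equation}

\emph{Conclusion.} Since $\nu_{\sJ-Z}\ge0$, \eqref{value} implies
\[
\int k_0^\circ\di\nu_\sJ\ge\tfrac12\int(2\phi-\phi^2)\one(|w|\ge s)|c_\sJ|^2\di\gamma .
\]
Let $\phi\nearrow\one_\cO$ and $s\searrow0$. For the transposed kernel, the weight $1-u$ becomes $u$ and the proof is the same. In case (R) take $\phi=1$ on $\supp f$. Then $Z=\sJ\one(|\sv|\ge s)$, and $\nu_Z$ increases to $\nu_\sJ$ because $\sv$ commutes with $\sh$. So \eqref{value} and \eqref{Zbounds} give the last assertion.
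\end{proof}

\subsection{Step 5: Identifying the Drude weight}
Consider case (R) with any Fermi projection $P$. By \eqref{sum}, $\int k\di m_L\to\frac12\T(P)\int|\nabla f|^2$. We compute this limit again by splitting the integral into four parts.
\begin{itemize}
\item The part weighted by $\vartheta_\eta$ converges to $\int\mathrm dy\int\vartheta_\eta k\di m_{\nabla f(y)}$, by Lemma \ref{vague}.
\item The range $r/L\le|\la-\la'|\le2\eta$ contributes at most $C\varepsilon(10\eta)+Cr^{-2}$, by Lemma \ref{mid}.
\item The range $\delta/L<|\la-\la'|<r/L$ contributes $\int_{\delta<|\la-\la'|<r}k_0^\circ\di\nu_\sJ$ in the limit. This follows from \eqref{compare} and the absolute continuity of $\nu_\sJ$.
\item The range $|\la-\la'|\le\delta/L$ contributes at most $C\delta^{1/3}$, by \eqref{verylow}.
\end{itemize}
Let $\eta,\delta\to0$ and $r\to\infty$. Lemma \ref{orbit} and \eqref{DM} give
\[
\int\nabla f\cdot D_P\nabla f\di y=\int(\nabla f(y)\cdot w)^2\di\gamma .
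\]
Apply this to $\phi(y)\cos(N\zeta\cdot y)$ and $\phi(y)\sin(N\zeta\cdot y)$, with real $\phi\in C_c^\infty$ and $\zeta\in\R^2$. Add the results, divide by $N^2$ and let $N\to\infty$. We get $\zeta\cdot D_P\zeta\int\phi^2=\int\phi(y)^2(\zeta\cdot w)^2\di\gamma$. In other words,
\begin{equation}\label{drude}
\int_ww_iw_j\,\gamma(\mathrm dy,\mathrm dw)=(D_P)_{ij}\di y .
\end{equation}
So $D_P=D$ is non-negative and independent of $P$.

Finally, in any of the three cases, lower semicontinuity, \eqref{compare}, Lemma \ref{orbit} and \eqref{drude} give
\[
\Lim\int_{|\la-\la'|<\eta}k\di m_L\ge\int k_0^\circ\di\widetilde m\ge\frac12\int|c_\sJ|^2\di\gamma=\frac12\int_\cO\bar\xi\cdot D\xi .
\]
The same argument applies to $k^t$. \qed

\section{Proof of Theorem \ref{thm}}\label{s4}

Put $\kappa=2\im(\bar\xi_1\xi_2)$. Infima and suprema over $P$ run over all Fermi projections of $H$.

\subsection{Step 1: Transitions of non-vanishing frequency}
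If the density of states has an atom at $\mu$, we do not know how $P_0$ and $P_1$ fill the nearby states. The next lemma allows for any filling.

\begin{lemma}\label{high}
In all three cases,
\[
\liminf_{\eta\to0}\,\liminf_{L\to\infty}\Big(\int\vartheta_\eta k\di m_L-N_{0,L}\Big)\ge\int_\cO\inf_P\Big(K_P(\xi)-\tfrac12\T(P)|\xi|^2\Big)\di y .
\]
The same holds with $k^t,N_{1,L},\bar\xi$ in place of $k,N_{0,L},\xi$.
\end{lemma}

\begin{proof}
We have $k=(\la'_-+\one_{\rm occ}(\la)\la')/(\la'-\la)^2$. Let $\chi_\epsilon(\la)=(1-|\la|/\epsilon)_+$. In both $k$ and $N_{0,L}$, write
\[
\one_{\rm occ}=(1-\chi_\epsilon^2)\one(\la<0)+\chi_\epsilon^2\one_{\rm occ}.
\]
The first summand is continuous. Keep only this summand, and let $L\to\infty$, $\epsilon\to0$, $\eta\to0$ in this order. By Lemmas \ref{vague} and \ref{local}, the result is $\int_\cO(K_{P_<}(\xi)-\frac12\T(P_<)|\xi|^2)$.

Let $G_\eta(\la')=\vartheta_\eta(0,\la')/\la'$. The second summand contributes
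\begin{equation}\label{rest}
L^{-2}\E\Tr\Big(P_0\,\chi_\epsilon(H_0)\big(J_L^*G_\eta(H_1)J_L-\tfrac12|\xi_L|^2\big)\chi_\epsilon(H_0)\Big),
\end{equation}
up to an error that vanishes with $\epsilon$, uniformly in $L$. Define the self-adjoint covariant operator
\[
Y_{\epsilon,\eta}(\zeta)=\chi_\epsilon(H)\big((\bar\zeta\cdot v)G_\eta(H)(\zeta\cdot v)-\tfrac12|\zeta|^2\big)\chi_\epsilon(H).
\]
By \eqref{layer} we may drop $\xi^0$ and approximate $\xi$ in $L^2(\cO)$ by a finite sum $\sum_l\phi^l\zeta^l$. Here $\zeta^l\in\C^2$, and the real functions $\phi^l\in C_c^\infty(\cO)$ have disjoint supports. By Lemma \ref{local} and \eqref{comm}, the operator following $P_0$ in \eqref{rest} then equals $\sum_l\phi_L^lY_{\epsilon,\eta}(\zeta^l)\phi^l_L$, up to $o(L^2)$ in expected trace norm. Since $0\le P_0\le1$, the lower limit of \eqref{rest} is at least $-\int_\cO\T(Y_{\epsilon,\eta}(\xi(y))_-)\di y$.

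As $\epsilon\to0$ and then $\eta\to0$, $Y_{\epsilon,\eta}(\zeta)$ converges in $L^1(\T)$ to an operator $Y(\zeta)$ supported on the kernel of $H$. For the second limit, use monotone convergence on the positive and negative parts of $G_\eta$, together with \eqref{eps}. By the definition of $K_P$,
\begin{equation}\label{affine}
K_P(\zeta)-\tfrac12\T(P)|\zeta|^2=K_{P_<}(\zeta)-\tfrac12\T(P_<)|\zeta|^2+\T\big((P-P_<)Y(\zeta)\big).
\end{equation}
The infimum of the last term over $P$ is $-\T(Y(\zeta)_-)$. This proves the first claim. For the second, exchange $H_0$ and $H_1$, and note that $J_L^*$ has the form \eqref{J} with $\bar\xi$ in place of $\xi$.
\end{proof}

Add Lemma \ref{high} and Proposition \ref{low}, and insert the result into \eqref{sum}. By \eqref{DM} the Drude weight cancels, and we obtain
\begin{equation}\label{sandwich}
\int_\cO\inf_P(M_P\kappa)\le\liminf_{L\to\infty}\Delta_L\le\limsup_{L\to\infty}\Delta_L\le\int_\cO\sup_P(M_P\kappa).
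\end{equation}

\subsection{Step 2: The magnetic derivative}
In case (B) we have $\sigma\kappa=-y_2\partial_2f^2\ge0$ and $\int\sigma\kappa=1$. So \eqref{sandwich} gives $\limsup\Delta_L\le\sup_P\sigma M_P$.

For the converse, note that $\Delta_L$ does not depend on the choice of $P_0=P$. For a fixed $P$ we may use Lemma \ref{vague} in place of Lemma \ref{high}, since $N_{0,L}\to\frac12\T(P)\int|\xi|^2$. This gives $\liminf\Delta_L\ge\sigma M_P$ for every $P$. Hence $\Delta_L\to\sup_P\sigma M_P$. Taking $\sigma=\pm1$, we see that both one-sided derivatives exist and
\begin{equation}\label{Mpm}
M^+=\sup_PM_P,\qquad M^-=\inf_PM_P .
\end{equation}
They coincide if the Fermi projection is unique. Since $K_P(1,\pm\iu)\ge0$, \eqref{DM} gives
\[
|M_P|\le\tfrac12\T(P)-\tfrac14\operatorname{tr}D\le\tfrac12n(b,\mu).
\]
This proves (i).

\subsection{Step 3: The total edge current}
For real $\varphi\in C_c^\infty(\R^2)$ the operator $P^E\varphi P^E$ is trace class. Hence
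\[
\int\nabla\varphi\cdot j^E=\iu\,\E\Tr[H^EP^E,P^E\varphi P^E]=0 .
\]
Use Cartesian coordinates in which $E=\{y_2>0\}$, and first let $a$ be smooth. Subtract the gradient of $-\int_{y_2}^\infty a_2(y_1,t)\di t$, cut off in $\{y_2<-1\}$. This reduces the problem to $a=(u,0)$ with $u\in C_c^\infty$. Choose a real $\psi\in C_c^\infty$ equal to $y_1$ near $\supp u$, and put $f=u+\frac\iu2\psi$. Then
\[
\im\bar f\nabla f=a-\tfrac12\nabla(u\psi),\qquad\kappa=\curl a .
\]
So (ii) for smooth $a$ follows from \eqref{sandwich} in case (E) and \eqref{Mpm}.

In case (E), \eqref{sum} and \eqref{HS} give $|\Delta_L|\le N_{0,L}\le C\langle\mu\rangle\|\nabla f\|_{L^2}^2$, with $C$ independent of $f$. Replace $(u,\psi)$ by $(tu,\psi/t)$ and optimize in $t$. Doing this in each coordinate direction, we obtain
\begin{equation}\label{apriori}
\Big|L^{-1}\int a_L\cdot j^E\Big|\le C\langle\mu\rangle\|\nabla a\|_{L^2}
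\end{equation}
for $a$ supported in a fixed ball. Mollification now extends \eqref{apriori} and (ii) to Lipschitz fields.

For (iii), extend $g$ by zero to $[1,\infty)$ and evenly to $\R$. Take $a=(\psi(y_1)g(y_2),0)$ with $0\le\psi\in C_c^\infty(\R)$ and $\int\psi=1$. Then $\int_E\curl a=1$, and $\curl a\ge0$ on $E$ if $g$ is monotone. For the standard edge, $j^E$ is periodic in $x_1$. Poisson summation in $x_1$ and \eqref{HS} give
\[
L^{-1}\int a_L\cdot j^E=I_L(\mu)+O(\langle\mu\rangle^2/L).
\]
So (iii) follows from (ii). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We have $B_F(b)=\int p(b,\mu)F''(\mathrm d\mu)$. By assumption, the countable set of jumps of $n(b,\cdot)$ is $|F''|$-null. The difference quotients of $p$ are $O(\langle\mu\rangle^2)$ by Proposition \ref{sumrule}, and so is $I_L(\mu)$ by \eqref{apriori}. Integrate \eqref{zeroT} against $F''$ and use dominated convergence.
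\end{proof}

\section{Proof of Proposition \ref{limit}}\label{s5}

Again let $\mu=0$, and put $w_T(t)=(4T\cosh^2(t/2T))^{-1}$. The pressure at temperature $T$ is $\int w_T(t)p(b,t)\di t$. So $M_T=\int w_T(t)\,\partial_b^+p(b,t)\di t$, as in the last proof. Let $n_T=\int w_T(t)n(b,t)\di t$. Then $n_T\to\frac12\T(P_<+P_\le)$.

Let $k^{(T)}$ be the right-hand side of \eqref{average} with $\psi=w_T$. It is continuous on $\R^2$, including the diagonal. Integrate the first sum rule of case (B) against $w_T$ and let $L\to\infty$. Theorem \ref{thm}(i) and Lemma \ref{vague} give
\begin{equation}\label{thermal}
\tfrac12n_T\int|\xi|^2+\sigma M_T=\lim_{L\to\infty}\int k^{(T)}\di m_L\ge\int\mathrm dy\int k^{(T)}\di m_{\xi(y)} .
\end{equation}

Fix $\zeta\in\C^2$. Off the diagonal, $k^{(T)}$ converges to the mean of the kernels $k$ belonging to $P_<$ and $P_\le$. Near the diagonal we use the scaling limit of Section \ref{s3} with $L=1/T$. For $\phi\in C_c^\infty$ with $\int|\phi|^2=1$ and real $\chi,\chi'\in C_c(\R)$, the formulas \eqref{cov}, \eqref{fatou}, \eqref{trace} and \eqref{drude} give
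\[
\Lim L\int\chi(L\la)^2\chi'(L\la')^2\di m_\zeta\ge\|\phi(\sy)\,\zeta\cdot\sv\,(\chi\chi')(\sh)\|_\tau^2=\bar\zeta\cdot D\zeta\int(\chi\chi')^2 .
\]
So the vague limit of $L\,m_\zeta(\cdot/L)$ dominates $\bar\zeta\cdot D\zeta\di\la$ on the diagonal. We have $k^{(T)}=Lk^{(1)}(L\,\cdot)$ and $\int k^{(1)}(\la,\la)\di\la=\frac12$. Hence, for every $\eta>0$, the region $|\la-\la'|<\eta$ contributes at least $\frac12\bar\zeta\cdot D\zeta$ in the limit. Use Fatou's lemma on the complement and let $\eta\to0$. We obtain
\[
\liminf_{T\to0}\int k^{(T)}\di m_\zeta\ge\tfrac12\big(K_{P_<}(\zeta)+K_{P_\le}(\zeta)+\bar\zeta\cdot D\zeta\big).
\]
Insert this into \eqref{thermal}, and use \eqref{DM} and $\int\kappa=\sigma$. The result is $\liminf\sigma M_T\ge\frac\sigma2(M_{P_<}+M_{P_\le})$ for both signs $\sigma$. Hence $M_T\to\frac12(M_{P_<}+M_{P_\le})$.

Finally, $P\mapsto P_<+P_\le-P$ is an involution on the Fermi projections, and $M_P$ is affine in $P$ by \eqref{affine}. So \eqref{Mpm} gives $M^++M^-=M_{P_<}+M_{P_\le}$. \qed

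\appendix
\section{Local Hilbert--Schmidt estimates}\label{app}

Let $\phi\in C_c^\infty(\R^2)$, and let $\varrho$ be $\Z^2$-periodic and locally integrable. Poisson summation gives, for every $N$,
\begin{equation}\label{poisson}
\int\phi_L\varrho=L^2\int\phi\int_\Omega\varrho+O(L^{-N})\|\varrho\|_{L^1(\Omega)} .
\end{equation}
A covariant operator $Y$ with $\T(Y^*Y)<\infty$ has an integral kernel, and $\E|Y(x,x')|^2$ is invariant under joint lattice translations. Hence
\begin{align}
L^{-2}\|\phi_LY\|_2^2&=\Big(\int|\phi|^2+O(L^{-1})\Big)\T(Y^*Y)\quad\text{uniformly in $Y$},\label{cov}\\
\|[Y,\phi_L]\|_2&=o(L)\quad\text{for fixed $Y$}.\label{comm}
\end{align}
The second formula follows by dominated convergence from $|\phi_L(x)-\phi_L(x')|\le C\min(1,|x-x'|/L)$.

Let $H'$ be a bulk or edge Hamiltonian with any magnetic field, let $v'$ be its velocity, and let $\Pi=\one(H'\le\mu)$. With $L^2$-norms taken over the region on which $H'$ acts,
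\begin{equation}\label{HS}
\|\phi\Pi\|_2^2\le C\langle\mu\rangle\|\phi\|_{L^2}^2,\qquad\|\phi v'\Pi\|_2^2\le C\langle\mu\rangle^2\big(\|\phi\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2\big).
\end{equation}
The first bound follows, with $t=1/\langle\mu\rangle$, from the diamagnetic inequality $|\e^{-tH'}(x,x')|\le\e^{Ct}(2\pi t)^{-1}\e^{-|x-x'|^2/2t}$, see \cite{BHL}. For the second, integration by parts gives
\[
\|\phi v'u\|^2\le C\big(\|\phi u\|\,\|\phi H'u\|+\|\phi u\|^2+\||\nabla\phi|u\|^2\big),
\]
and we sum over a basis of the range of $\Pi$.

Put $v_0=1$, and consider any of the three cases of Section \ref{key}. The velocity of $H_i$ differs from $v$ by $O(1/L)$ on $\supp\phi_L$. So for $\chi\in C_c(\R)$ and $j\in\{0,1,2\}$,
\begin{equation}\label{layer}
\limsup_{L\to\infty}L^{-1}\|\phi_Lv_j\chi(H_i)\|_2\le C\|\phi\|_{L^2(\cO)} .
\end{equation}

\begin{lemma}\label{local}
Let $\phi\in C_c^\infty(\cO)$ and $\chi\in C_c(\R)$, and let $G\in C_0(\R)$ or $G=1$. For $i,i'\in\{0,1\}$ and $j\in\{0,1,2\}$,
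\[
\|G(H_{i'})\,\phi_Lv_j\,\chi(H_i)-\phi_L\,G(H)v_j\chi(H)\|_2=o(L).
\]
\end{lemma}

\begin{proof}
For large $L$, the operator $L(H_i\phi_L-\phi_LH)$ has the form \eqref{J}. Hence
\begin{equation}\label{norm}
\|G(H_i)\phi_L-\phi_LG(H)\|\to0\quad\text{uniformly in }\omega
\end{equation}
for $G=(\cdot\pm\iu)^{-1}$. By the Stone--Weierstrass theorem, \eqref{norm} holds for all $G\in C_0(\R)$.

Choose a real $\psi\in C_c^\infty(\cO)$ equal to $1$ near $\supp\phi$, and $\widetilde\chi\in C_c(\R)$ equal to $1$ near $\supp\chi$. By \eqref{HS}, $Y=\psi_L\chi(H_i)$ satisfies $\|HY-YH_i\|_2=O(1)$. On $\supp\chi\times\supp(1-\widetilde\chi)$ we have $|\la'-\iu|\le C|\la'-\la|$. So $\|(H-\iu)(1-\widetilde\chi(H))Y\|_2=O(1)$. Since $\|\phi_Lv_j\widetilde\chi(H)\|_2=O(L)$, the adjoint of \eqref{norm} gives, in the norm $\|\cdot\|_2$,
\[
\phi_Lv_j\chi(H_i)=\phi_Lv_j\widetilde\chi(H)\psi_L\chi(H_i)+O(1)=\phi_Lv_j\chi(H)\psi_L+o(L).
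\]
Multiply by $G(H_{i'})$ and use \eqref{norm} again, together with $\|v_j\chi(H)\psi_L\|_2=O(L)$. Finally remove $\psi_L$ by \eqref{comm}.
\end{proof}

\end{document}
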